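\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\renewcommand{\baselinestretch}{1.2}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\chain}[1]{\underline{#1}}
\newcommand{\rsfree}{$(\chain{r}+\chain{s})$-free}

\begin{document}

\title[A Short Proof that First-Fit is Linear]{A Short Proof that First-Fit is Linear on Posets Without Two Long Incomparable Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a poset \rsfree\ if no chain of size $r$ in it is completely incomparable to a chain of size $s$. Joret and Milans ({\em Order, 28(3):455--464, 2011}) proved that for $r,s\ge 2$, First-Fit uses at most $8(r-1)(s-1)w$ chains on such a poset of width $w$. We give a short, self-contained proof, which yields the smaller bound $6(r+s-3)w$.
\end{abstract}

\sloppy
\maketitle

\section{Introduction}

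All posets in this paper are finite and non-empty. A subset of a poset is a \emph{chain} if every two of its elements are comparable, and an \emph{antichain} if no two are. The maximum sizes of a chain and of an antichain are called the \emph{height} and the \emph{width}. An \emph{on-line chain partitioning algorithm} receives the elements of a poset one at a time and must commit each of them to a chain on arrival. The algorithm \emph{First-Fit} keeps chains $C_1,C_2,\ldots$, initially empty, and adds each new element to the first $C_j$ that remains a chain after the addition.

Kierstead~\cite{K86} showed that First-Fit can be made to use any number of chains on posets of width $2$. The situation is better for \emph{interval orders}, that is, families of closed real intervals in which one interval is less than another when it lies entirely to its left. For interval orders of width $w$, Kierstead~\cite{K88} proved an upper bound of $40w$. Pemmaraju, Raman, and Varadarajan~\cite{PRV} obtained $10w$ by introducing the Column Construction Method. A closer analysis of that method, due to Brightwell, Kierstead, and Trotter (see~\cite{PRV}) and to Narayanaswamy and Subhash Babu~\cite{NS}, gives $8w$. Recently, Faghfoor Maghrebi~\cite{FM} reached $(3+2\sqrt2)w$, and $6w$ in a warm-up argument, by giving each column a credit that is updated by a charging rule. As reported in~\cite{FM}, an earlier note by kou1353 obtains the factor $4+2\sqrt2$ with uniform charges. Kierstead, Smith, and Trotter~\cite{KST} showed that no factor below $5$ is possible.

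A poset is \emph{\rsfree} if it does not have disjoint chains of sizes $r$ and $s$ such that each element of the first is incomparable to each element of the second. The case $r=s=2$ gives exactly the interval orders~\cite{F}. Bosek, Krawczyk, and Szczypka~\cite{BKS} proved that for fixed $r$ and $s$, First-Fit uses $O(w^2)$ chains on \rsfree\ posets of width $w$. Joret and Milans~\cite{JM} improved this to $8(r-1)(s-1)w$ by extending the Column Construction Method to evolving societies, in which each group has $2(s-1)$ friendship slots and three ways to survive a transition. For $r=s$, Dujmovi\'c, Joret, and Wood~\cite{DJW} obtained $8(2r-3)w$ in three steps. They build a path decomposition by sliding blocks along a Dilworth partition, where each move relies on the acyclicity of an auxiliary digraph. They then pass to an interval graph by a homomorphism, and finally quote the bound for interval orders.

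We give a short proof that First-Fit uses at most $6(r+s-3)w$ chains, which implies the theorem of Joret and Milans for all $r,s\ge2$. When $r=s$, this bound also follows by combining~\cite{DJW} with~\cite{FM}; our aim is a simpler argument. It rests on two observations. First, in a list of numbers, deleting the term whose geometrically weighted sum is most negative lowers none of the other weighted sums. With this, the column construction needs no transition types, credits, or charging rule. Second, a suitable path decomposition can be written down explicitly, by counting for each element $y$ the elements from which a chain of size $s$ leads up to $y$.

Several ideas are borrowed. Following a shrinking list of columns through the chains, and the reason that the list does not run out, come from~\cite{PRV}. The use of a path decomposition comes from~\cite{DJW}. Powers of $1/2$ already appear in the charges of~\cite{FM}, and Section~\ref{sec:remarks} explains how our weighted sums relate to the potential used there. Our count extends the familiar representation of an interval order by the sizes of its down-sets, and the ends of chains of a fixed size are also used to define intervals in~\cite{JM}.

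Section~\ref{sec:prune} bounds the number of chains in terms of an arbitrary path decomposition. Section~\ref{sec:initial} constructs the decomposition and deduces the theorem.

\section{Pruning of Lists}
\label{sec:prune}

Let $P$ be a poset, and let $C_1,\ldots,C_m$ be the non-empty chains produced by a run of First-Fit on $P$. We use one property of this partition: if $j\le i$ and $y\in C_i$, then $C_j$ has an element that is equal to or incomparable to $y$.

A \emph{path decomposition} for $P$ is a finite list of subsets of $P$, called \emph{bags}, such that the bags containing any given element form a non-empty consecutive part of the list, and every two incomparable elements share a bag. (This is the usual notion, applied to the incomparability graph of $P$.) Bags in different positions are regarded as distinct.

Our goal is to find a bag with at least $m/6$ elements. We go through the chains in order and prune the list so that, after $j$ chains, the bags around each remaining position hold at least $j/6$ elements of these chains on average. The weights in this average halve with each step along the list. Accordingly, in a list $a_1,\ldots,a_n$ of real numbers, we define the \emph{score} of the $i$th term to be
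\[
\sum_{k=1}^n 2^{-|i-k|}a_k .
\]
When a term is deleted, the list closes up and the scores are computed afresh.

\begin{lemma}\label{lem:delete}
If the least score in a list is negative, then deleting a term of least score does not decrease the score of any other term.
\end{lemma}
\begin{proof}
Let $a$ be the term to be deleted. Write its score as $\sigma=L+a+R$, where $L$ and $R$ are the contributions of the terms to its left and to its right. If $a$ has a right neighbor, then that neighbor has score $(\sigma-R)/2+2R$. This is at least $\sigma$, so $R\ge\sigma/3$. If $a$ has no right neighbor, then $R=0\ge\sigma/3$. By symmetry $L\ge\sigma/3$, and hence
\[
a=\sigma-L-R\le\sigma/3\le\min\{L,R\}.
\]
For a term $t$ places to the left of $a$, the deletion replaces the contribution $2^{-t}(a+R)$ with $2^{-t}\cdot 2R$, which is no smaller, and leaves the rest of its score unchanged. Terms to the right of $a$ are handled symmetrically.
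\end{proof}

This is all we need to find a large bag. The verification of (2) in the next proof is the argument of~\cite[Lemma~4.2]{PRV}.

\begin{lemma}\label{lem:large-bag}
Every path decomposition for $P$ has a bag of size at least $m/6$.
\end{lemma}
\begin{proof}
For a bag $X$ and $0\le j\le m$, let
\[
v_j(X)=6\,|X\cap(C_1\cup\cdots\cup C_j)|-j .
\]
We construct sublists $S_0,\ldots,S_m$ of the decomposition such that
\begin{enumerate}
\item when each bag $X$ of $S_j$ is given the value $v_j(X)$, no score in $S_j$ is negative, and
\item the bags of $S_j$ cover every chain $C_i$ with $i\ge j$.
\end{enumerate}
This suffices: $S_m$ is non-empty by (2), and its values cannot all be negative by (1), so some bag $X$ satisfies $0\le v_m(X)=6|X|-m$.

Let $S_0$ be the whole decomposition. For $j\ge1$, call a bag of $S_{j-1}$ \emph{protected} if it or one of its neighbors in $S_{j-1}$ meets $C_j$. Change the values in $S_{j-1}$ from $v_{j-1}$ to $v_j$. Subtracting $1$ from every value lowers each score by less than $1+2(\frac12+\frac14+\cdots)=3$. Adding $6|X\cap C_j|$ to the value of every bag $X$ raises the score of each protected bag by at least $6/2=3$. So protected bags still have non-negative scores. Now, as long as some score is negative, delete a bag of least score. The resulting list $S_j$ satisfies (1). By Lemma~\ref{lem:delete}, the scores of protected bags stay non-negative throughout, so all protected bags belong to $S_j$.

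To verify (2), let $y\in C_i$ with $i\ge j$, and choose $z\in C_j$ equal to or incomparable to $y$. Since $y$ and $z$ share a bag of $S_0$, the bags that contain $y$ or $z$ are consecutive in $S_0$, and hence those that remain in $S_{j-1}$ are consecutive there. By induction, both $y$ and $z$ occur in bags of $S_{j-1}$. Therefore some bag of $S_{j-1}$ containing $y$ is equal or adjacent to one containing $z$. That bag is protected, so it belongs to $S_j$.
\end{proof}

\section{The Initial List}
\label{sec:initial}

We now use the forbidden pair of chains to produce a path decomposition with small bags. For $r=s$, the following statement is due to Dujmovi\'c, Joret, and Wood~\cite{DJW}, with a different proof.

\begin{lemma}\label{lem:small-bags}
Let $r,s\ge2$. Every \rsfree\ poset $P$ of width $w$ has a path decomposition whose bags have size at most $(r+s-3)w$.
\end{lemma}
\begin{proof}
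For $y\in P$, let $D(y)$ be the set of all $u$ such that some chain of size $s$ has minimum $u$ and maximum $y$, and let $d(y)=|D(y)|$. For $x\in P$, let $e(x)$ be the largest value of $d(y)$ over all $y$ equal to or incomparable to $x$. Define
\[
X_k=\{x\in P\colon\, d(x)\le k\le e(x)\}\qquad\text{for } 0\le k\le |P|.
\]
The bags containing $x$ are consecutive and include $X_{d(x)}$. If $x$ and $y$ are incomparable and $d(x)\le d(y)$, then both lie in $X_{d(y)}$. So these bags form a path decomposition.

Suppose that some $X_k$ contains a chain $x_1<\cdots<x_{r+s-2}$, and let $z$ be its maximum. Since $e(x_1)\ge k\ge d(z)$, there is an element $y$ with $x_1\not<y$ and $d(y)\ge d(z)$. We obtain a contradiction by showing that $D(y)$ is a proper subset of $D(z)$.

Let $u\in D(y)$, and take a chain $u=y_1<\cdots<y_s=y$. As $P$ is \rsfree, some $x_a$ with $a\le r$ is equal or comparable to some $y_b$. The relation $x_a<y_b$ would give $x_1<y$, so $u\le y_b\le x_a\le x_r$. Equality $u=x_r$ would also give $x_1<y$. Hence $u<x_r<\cdots<x_{r+s-2}$ is a chain of size $s$, and $u\in D(z)$. Moreover, $x_1\in D(z)$ because $r+s-2\ge s$, while $x_1\notin D(y)$ because $x_1\not<y$. This is the desired contradiction.

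Thus each bag has height at most $r+s-3$. Repeatedly removing its minimal elements splits it into at most $r+s-3$ antichains, each of size at most $w$.
\end{proof}

Comparing the two bounds on the size of a bag gives the theorem.

\begin{theorem}\label{thm:main}
Let $r,s\ge2$. On an \rsfree\ poset of width $w$, presented in any order, the number $m$ of chains used by First-Fit satisfies
\[
m\le 6(r+s-3)w\le 8(r-1)(s-1)w .
\]
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:large-bag} and~\ref{lem:small-bags} give $m/6\le(r+s-3)w$. The second inequality holds because $(r-1)(s-1)-(r+s-3)=(r-2)(s-2)\ge0$.
\end{proof}

\section{Concluding Remarks}
\label{sec:remarks}

The ratio $1/2$ was chosen for convenience, and any $\lambda\in(0,1)$ can take its place. In Lemma~\ref{lem:delete}, the right neighbor then has score $\lambda(\sigma-R)+R/\lambda$. This leads to $L,R\ge\lambda\sigma/(1+\lambda)$ and $a\le(1-\lambda)\sigma/(1+\lambda)$, so that $a+R\le R/\lambda$ and $a+L\le L/\lambda$, as the lemma requires. In Lemma~\ref{lem:large-bag}, the weights sum to less than $(1+\lambda)/(1-\lambda)$, and the factor $6$ becomes $(1+\lambda)/(\lambda(1-\lambda))$. Taking $\lambda=\sqrt2-1$ replaces $6$ in Theorem~\ref{thm:main} with $3+2\sqrt2$, the constant obtained for interval orders in~\cite{FM}.

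There is a reason for this agreement. If $\sigma_i$ denotes the score of $a_i$, then at interior positions
\[
(\lambda+1/\lambda)\sigma_i-\sigma_{i-1}-\sigma_{i+1}=(1/\lambda-\lambda)a_i .
\]
The left side has the form of the potential in~\cite{FM}, with scores in place of credits. Credits must be carried from step to step under a rule designed for the purpose, whereas scores are determined by the current list and its values.

For $r=s$ and $w\ge 2$, First-Fit can be forced to use $(r-1)(w-1)$ chains~\cite{DJW}, so in this case Theorem~\ref{thm:main} is tight up to an absolute constant factor. The best factor is unknown even for interval orders, where it lies between $5$ and $3+2\sqrt2$.

\end{document}
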